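\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Cotangent bundles in bad characteristic]{Frobenius splitting of cotangent
bundles of\\ flag varieties in bad characteristic}
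\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Fix an algebraically closed field $k$ of characteristic $p>0$, a semisimple
group $G$ over $k$, a Borel subgroup $B$ and a parabolic subgroup $P\supset B$.
Write $U_P$ for the unipotent radical of $P$ and $\fu_P$ for its Lie algebra.
Kumar, Lauritzen and Thomsen \cite{KLT} used the Steinberg module to Frobenius
split $G\times^PU_P$, with no condition on $p$. They split the cotangent bundle
$T^*(G/P)$ by transport along Springer's isomorphism $U_P\cong\fu_P$
\cite{Springer69}, and for this $p$ has to be good. The later treatments known
to us (\cite{BK}, Chapter 5, \cite{Hague}, \cite{Tange}) are also in good
characteristic. This paper is about that hypothesis.

For the full flag variety we find the exact range (Theorem \ref{thm:borel}):
$$
T^*(G/B)\text{ is Frobenius split}\iff p\text{ is good for }G.
$$
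The same is true of $G\times^B\fu_B$. So in bad characteristic neither bundle
is isomorphic to $G\times^BU_B$, even as an abstract variety. The main
obstruction is a locally exact $1$-form of negative degree on a dense open
subset. It comes from the inseparability of the regular nilpotent orbit map,
which Springer found in \cite{Springer66}. Two cases need another argument, and
there we turn the question into one about the discriminant of $\fg$. (In the
simply laced types a failure is suggested by Artin's list of rational double
points in small characteristic \cite{Artin}; compare \cite{SB}. We do not use
surface singularities.)

For other parabolic subgroups the hypothesis can be weakened. Let $R$ be the
root system and $I$ the set of simple roots defining $P$. We call $p$
\emph{good for $(R,I)$} if
$$
\Z R/\Z R'\text{ has no $p$-torsion for every subset $R'$ with }I\subset R'\subset R.
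$$
For $I=\emptyset$ this is the usual notion. We prove that there is a
$P$-equivariant isomorphism $U_P\cong\fu_P$ when $p$ is good for $(R,I)$
(Theorem \ref{thm:springer}), and we deduce (Theorem \ref{thm:parabolic})
$$
p\text{ is good for }(R^\vee,I^\vee)\implies T^*(G/P)\text{ is Frobenius split}.
$$
Springer isomorphisms have been refined in several directions, always for good
primes \cite{BR}, \cite{Sobaje}, \cite{Cotner}. For bad primes the closest
result we know is the exponential map of Serre, Seitz and McNinch
\cite{Seitz}, \cite{McNinch}, which is defined when $U_P$ has nilpotence class
less than $p$. Our range is wider. In type $E_8$ with $p=5$, for example, it
contains every $P$ whose Levi subgroup has a simple factor other than
$A_1,\dots,A_4$; for a Levi subgroup of type $D_4$ the class of $U_P$ is $11$.
The isomorphism is built from a substitute for the logarithm on the centre of
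the Levi subgroup, in the spirit of \cite{BR}. That substitute is obtained from
the inductive freeness of restricted Weyl arrangements, proved by Barakat and
Cuntz \cite{BC}.

Finally we settle all flag varieties of groups of rank two
(Theorem \ref{thm:ranktwo}). They show that the condition in
Theorem \ref{thm:parabolic} is not always necessary when $P\ne B$. We do not
obtain a necessary and sufficient condition for every $P$; see
Remark \ref{rem:open}.

\section{Notation and preliminaries}

\subsection{Group data}\label{sec:data}
The varieties above do not change under central isogenies, and they are
products over the simple factors of $G$. A product is Frobenius split if and
only if its factors are. We therefore take $G$ simple and adjoint.

Let $T\subset B$ be a maximal torus, $U=U_B$, and let $\fg,\fb,\fp,\ft,\fu$ be
the Lie algebras. Unlike \cite{KLT}, we take the roots of $B$ to be the
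positive roots $R^+$. The simple roots $S$ form a basis of $X(T)$, and $W$ is
the Weyl group. The cocharacter $\rho^\vee$ pairs to $1$ with each simple root.
The span of the root spaces of height $j$ is $\fu_j$. We have
$T^*(G/P)=G\times^P\fp^\perp$, where $\fp^\perp\subset\fg^*$ is the annihilator
of $\fp$.

Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of long and short
roots. The prime $p$ is \emph{special} if $p=r$. The normalized invariant form
on the Chevalley lattice takes the value $1$ or $r$ on a pair of opposite root
vectors. If $p$ is not special, it thus gives an isomorphism of $P$-modules
$\fu_P\cong\fp^\perp$. It also identifies each coroot with $1$ or $r$ times the
corresponding root. So a nonspecial prime is good for $(R,I)$ if and only if it
is good for $(R^\vee,I^\vee)$.

\subsection{Frobenius splitting}\label{sec:split}
We refer to (\cite{BK}, \S1.3) for the following. A splitting of a variety $Y$
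is an additive map $\sigma:\OO_Y\to\OO_Y$ with $\sigma(f^pg)=f\sigma(g)$ and
$\sigma(1)=1$. Splittings restrict to open subsets. If $Y$ is smooth, the
additive maps with the first property are the sections of $\omega_Y^{1-p}$. In
local coordinates $y$, the section $f\,dy^{1-p}$ acts by $g\mapsto\Tr(fg)$,
where
$$
\Tr(c\,y^a)=c^{1/p}\,y^{(a+\underline1)/p-\underline1},
$$
read as zero if an exponent is not an integer. Here
$\underline m=(m,\dots,m)$. A section that sends $1$ to a nonzero constant is a
\emph{splitting section}. On a projective variety this happens if and only if
$y^{\underline{p-1}}$ has nonzero coefficient in the expansion of $f$ at some
point.

Suppose that $Y$ has a volume form $dY$, and let $C$ be the Cartier operator on
top forms. Define $C_Y(f)$ by $C(f\,dY)=C_Y(f)\,dY$. This is the image of $1$
under $f\,dY^{1-p}$. We say that $f$ \emph{splits} $Y$ if $C_Y(f)$ is a nonzero
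constant. Then $Y$ is Frobenius split if and only if some function splits it.
This applies to the total space of a vector bundle $E$ on a smooth projective
variety $X$ with $\det E\cong\omega_X$. Examples are $T^*X$, $G\times^P\fu_P$
and $G\times^P\fp$.

\subsection{Levi subgroups}

\begin{Lemma}\label{lem:levi}
Let $Q\supset P$ be a parabolic subgroup with Levi subgroup $L\supset T$. If
$T^*(G/P)$, respectively $G\times^P\fu_P$, is Frobenius split, then so is the
corresponding bundle on $L/(L\cap P)$.
\end{Lemma}
\begin{proof}
Let $V$ be $\fp^\perp$ or $\fu_P$. As a module for $L\cap P$ it is the direct
sum of the corresponding module $V_L$ and an $L$-module $V'$. The product of
the unipotent radical opposite to $Q$ with $L/(L\cap P)$ is open in $G/P$. Over
this open set $G\times^PV$ is the product of $L\times^{L\cap P}V_L$ and an
affine space.
\end{proof}

\section{An obstruction to splitting $G\times^BV$}\label{sec:obstruction}

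In this section $V$ is $\fu$ or $\fb^\perp$, and $Y=G\times^BV$. Let $\mu$ be
the proper map $[g,v]\mapsto gv$ from $Y$ to $\fg$ or $\fg^*$. The weights of
$V$ are the positive roots, each with multiplicity one. We grade
$V=\bigoplus V_j$ by height.

Let $V^0\subset V$ be the set of vectors with nonzero component for every
simple root. Fix $e\in V_1\cap V^0$ and put $A=e+V_{\ge2}$. Then $A$ is
$U$-stable and $V^0\cong T\times A$. Hence
$$
Y^0:=G\times^BV^0=G\times^UA.
$$
The complement of $Y^0$ is the union of the divisors
$Y_\alpha=G\times^BV^\alpha$, $\alpha\in S$. Here $V^\alpha$ is the hyperplane
where the $\alpha$-component vanishes. It is stable under the minimal parabolic
subgroup $P_\alpha$.

\begin{Lemma}\label{lem:open}
Every regular function on $Y^0$ extends to $Y$. A fibre of $\mu$ that meets
$Y^0$ has only one point.
\end{Lemma}
\begin{proof}
Let $f\in k[Y^0]$ have a pole of order $m_\beta\ge0$ along $Y_\beta$, and
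suppose that $\kappa=\sum m_\beta\beta\ne0$. As $(\kappa,\kappa)>0$, there is
$\alpha\in S$ with $m_\alpha>0$ and $\la\kappa,\alpha^\vee\ra>0$. Then $f$ is a
section of $\OO(\sum m_\beta Y_\beta)$ which is not identically zero on
$Y_\alpha$. This line bundle is the pull back of $G\times^Bk_\kappa$. It has
degree $-\la\kappa,\alpha^\vee\ra<0$ on the fibres of the $\PP^1$-bundle
$Y_\alpha\to G\times^{P_\alpha}V^\alpha$, a contradiction.

Next let $v\in V^0$ and $g^{-1}v\in V$, with $g\in BwB$. Since $V^0$ is
$B$-stable, we get $w^{-1}S\subset R^+$. So $g\in B$.
\end{proof}

\begin{Lemma}\label{lem:approx}
If $\fu_i\,e=V_{i+1}$ for $1\le i<j$, then every $U$-orbit in $A$ meets
$e+V_{\ge j+1}$.
\end{Lemma}
\begin{proof}
Suppose that $a\equiv e+v$ modulo $V_{\ge i+2}$, where $v\in V_{i+1}$ and
$1\le i<j$. Choose $x\in\fu_i$ with $xe=-v$. Let $u$ be the product of the root
elements whose parameters are the coordinates of $x$. Then
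$ua\equiv e+xe+v=e$ modulo $V_{\ge i+2}$. Now use induction on $i$.
\end{proof}

\begin{Proposition}\label{prop:obstruction}
If $Y$ is Frobenius split, then $\fu_j\,e=V_{j+1}$ for all $j\ge1$.
\end{Proposition}
\begin{proof}
Suppose not, and take $j$ minimal with $\fu_j\,e\ne V_{j+1}$. For
$a\in e+V_{\ge j+1}$ we have $\fu\,a\equiv\fu\,e$ modulo $V_{\ge j+2}$. By
Lemma \ref{lem:approx}, $\fu\,a\ne V_{\ge2}$ for every $a\in A$.

Let $K=k(A)$. The vector fields defined by $\fu$ therefore span a $K$-subspace
of $\mathrm{Der}_k(K)$ of dimension $n<\dim A$. It is closed under brackets and
$p$-th powers. By Jacobson's theorem (\cite{Jacobson}, IV.8), $K$ has degree
$p^n$ over the field of constants of this subspace. So some constant is not a
$p$-th power. After multiplying by a $p$-th power, we obtain an element with
nonzero differential in the ring $k[A]^{\fu}$ of polynomials killed by $\fu$.

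Grade $k[A]$ by giving weight $i$ to the coordinates on $V_{i+1}$. Then $\fu_i$
acts by derivations of weight $-i$, so $k[A]^{\fu}$ is graded. It is also
$U$-stable. Choose a homogeneous $\phi\in k[A]^{\fu}$ with $d\phi\ne0$ and of
least possible weight $m$. Clearly $m>0$. For $u\in U$, the element
$u^*\phi-\phi$ of $k[A]^{\fu}$ has only components of weight less than $m$, so
its differential is zero. Since $\fu$ kills $\phi$, it follows that the
function
\begin{equation}\label{eq:cocycle}
(u,a)\mapsto\phi(ua)-\phi(a)
\end{equation}
on $U\times A$ has differential zero.

A local section $\tau$ of $G\to G/U$ gives a function
$\phi_\tau([\tau(x),a])=\phi(a)$ on an open subset of $Y^0$. By
\eqref{eq:cocycle}, two such functions differ by a $p$-th power. The forms
$d\phi_\tau$ thus glue to a $1$-form $\theta\ne0$ on $Y^0$, whose pull back to
$G\times A$ is $d\phi$. Scalar multiplication by $t\in k^*$ on $Y^0$ lifts to
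the map
$$
(g,a)\mapsto\bigl(g\rho^\vee(t),\ t\rho^\vee(t)^{-1}a\bigr)
$$
of $G\times A$. This multiplies the $V_{i+1}$-component of $a$ by $t^{-i}$.
Hence $t^*\theta=t^{-m}\theta$.

Let $\sigma$ be a splitting of $Y$. The function
$\psi=\phi_\tau-\sigma(\phi_\tau)^p$ does not depend on $\tau$. It is therefore
regular on $Y^0$, and $d\psi=\theta$. By Lemma \ref{lem:open}, $\psi$ is
regular on the vector bundle $Y$. So $t^*d\psi$ is a polynomial in $t$. This
contradicts $t^*\theta=t^{-m}\theta$.
\end{proof}

The next lemma is part of Springer's computations in \cite{Springer66}. We
include a short proof.

\begin{Lemma}\label{lem:seven}
Let $V=\fu$. Then $[\fu_p,e]\ne\fu_{p+1}$ if the type of $G$ and the prime $p$
form one of the pairs
\begin{equation}\label{eq:seven}
(B_2,2),\ (G_2,2),\ (D_4,2),\ (G_2,3),\ (F_4,3),\ (E_6,3),\ (E_8,5).
\end{equation}
\end{Lemma}
\begin{proof}
In these cases $\fu_p$ and $\fu_{p+1}$ have the same dimension, namely
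$1,1,3,1,3,5,7$ in the order listed. The element $e^{[p]}$ lies in $\fu_p$ and
commutes with $e$. So it is enough to see that $e^{[p]}\ne0$.

Write $e=\sum e_\alpha$. For $p=2$, Jacobson's formula shows that $e^{[2]}$ has
the component $[e_\alpha,e_\beta]\ne0$ for adjacent simple roots
$\alpha,\beta$. For $(G_2,3)$ and $(F_4,3)$ it shows that $e^{[3]}$ has the
component $\pm[e_\alpha,[e_\alpha,e_\beta]]\ne0$, where $\alpha$ is short and
$\beta$ is the adjacent long simple root. In the other two cases project to a
Levi subalgebra of type $A_p$. There $e$ becomes a Jordan block of size $p+1$,
whose $p$-th power is nonzero.
\end{proof}

\section{Splitting by polynomials}

\subsection{Subbundles of a trivial bundle}
Let $X$ be a smooth projective variety and $M$ a finite dimensional vector
space. Let $E\subset X\times M$ be a subbundle of rank $n$ with
$\det E\cong\omega_X$. Its annihilator $E^\perp\subset X\times M^*$ has the same
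determinant. Linear forms $v_1,\dots,v_n\in M^*$ define a section
$v_1\wedge\dots\wedge v_n$ of $\det E^*=\omega_X^{-1}$.

\begin{Lemma}\label{lem:dual}
The following are equivalent.
\begin{enumerate}
\item Some polynomial on $M$ splits $E$.
\item There are $v_1,\dots,v_n\in M^*$ for which
$(v_1\wedge\dots\wedge v_n)^{p-1}$ is a splitting section of $X$.
\item Some polynomial on $M^*$ splits $E^\perp$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose local coordinates $y$ on $X$ and linear fibre coordinates $\xi$ such
that the volume form of $E$ is $dy\wedge d\xi$. The operator $C_E$ sends
functions of degree $d$ in $\xi$ to functions of degree $(d+n)/p-n$. Thus in (1)
we may assume that the polynomial $f$ is homogeneous of degree $n(p-1)$. For
such $f$, the function $C_E(f)$ comes from $X$ and is therefore constant. It
equals $\Tr$ of the coefficient of $\xi^{\underline{p-1}}$ in $f$.

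Since $(p-1)!\ne0$ in $k$, the space $S^{p-1}M^*$ is spanned by $(p-1)$-st
powers. So $S^{n(p-1)}M^*$ is spanned by products $(v_1\cdots v_n)^{p-1}$, and
we may take $f$ of this form. Write $v_i=\sum a_{ij}\xi_j$. The group
$\mathrm{GL}_n$ acts on the top degree part of
$k[\xi]/(\xi_1^p,\dots,\xi_n^p)$ by $\det^{p-1}$. Hence the coefficient of
$\xi^{\underline{p-1}}$ in $f$ is $\det(a_{ij})^{p-1}$. This proves that (1)
and (2) are equivalent.

Complete independent forms $v_1,\dots,v_n$ to a basis $v_1,\dots,v_m$ of $M^*$,
with dual basis $v^1,\dots,v^m$. The isomorphism
$\det E^*\cong\det(E^\perp)^*$ takes $v_1\wedge\dots\wedge v_n$ to a nonzero
constant times $v^{n+1}\wedge\dots\wedge v^m$. So (2) holds for $E$ if and only
if it holds for $E^\perp$.
\end{proof}

\subsection{The discriminant}
As $G$ is adjoint, restriction is an isomorphism $k[\fg]^G\to k[\ft]^W$
(\cite{SS}, II.3.17$'$; see also \cite{CR}). Put
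$\Delta=\prod_{\alpha\in R^+}d\alpha\in k[\ft]$, a nonzero polynomial. Then
$\Delta^{p-1}$ is $W$-invariant. Let $\Theta\in k[\fg]^G$ be its extension, and
let $\fm^{[p]}\subset k[\fg]$ be the ideal generated by the $p$-th powers of
the linear forms.

\begin{Proposition}\label{prop:disc}
Some polynomial on $\fg^*$ splits $T^*(G/B)$ if and only if
$\Theta\notin\fm^{[p]}$. For $(B_2,2)$ and $(G_2,3)$ there is no such
polynomial.
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:dual}, we have to decide whether a polynomial on $\fg$ splits
$\tilde\fg=G\times^B\fb$. Let $\pi:\tilde\fg\to\fg$ be the natural map. View
$\Delta$ as a function on $\tilde\fg$ through the projection $\fb\to\ft$. Then
$\pi^*\Theta=\Delta^{p-1}$. The Jacobian of $\pi$ at $[1,x]$ is, up to sign,
the determinant of $x$ on $\fg/\fb$. Both volume forms are $G$-invariant, so we
may normalize them to have $\pi^*d\fg=\Delta\,d\tilde\fg$. In particular $\pi$
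is generically \'etale, and $\pi^*$ commutes with $C$. For $f\in k[\fg]$ we get
$$
\Delta\,C(\pi^*f\,d\tilde\fg)=C(\Delta^p\,\pi^*f\,d\tilde\fg)
=C\bigl(\pi^*(f\Theta\,d\fg)\bigr)=\pi^*C(f\Theta\,d\fg).
$$
This says that $C_{\tilde\fg}(\pi^*f)=\pi^*C_{\fg}(f\Theta)$. As $\Theta$ is
homogeneous, $C_\fg(f\Theta)$ is a nonzero constant for some $f$ exactly when
$\Theta$ has a monomial with all exponents less than $p$.

In the two cases named, let $\alpha$ be the short and $\beta$ the long simple
root. The long positive roots are $\beta,\,2\alpha+\beta$ and
$\beta,\,3\alpha+\beta,\,3\alpha+2\beta$ respectively. There are $p$ of them,
and each has differential $\pm d\beta$. Thus $g=(d\beta)^{p-1}$ is
$W$-invariant, and $\Delta^{p-1}=g^pg'$ with $g'\in k[\ft]^W$. Extending $g$
and $g'$ to $\fg$ gives $\Theta\in\fm^{[p]}$.
\end{proof}

\section{The cotangent bundle of $G/B$}

To apply Proposition \ref{prop:disc} we need to know that all functions on the
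cotangent bundle are polynomials. We use the notation of
\S\ref{sec:obstruction} with $V=\fb^\perp$. (For other results on the nilpotent
cone in $\fg^*$ in small characteristic, see \cite{Mathers}.)

\begin{Lemma}\label{lem:normal}
Let $G$ be of type $B_2$ or $G_2$, and suppose that $\fu_j\,e=V_{j+1}$ for all
$j\ge1$. Then $\mu^*:k[\fg^*]\to k[Y]$ is surjective.
\end{Lemma}
\begin{proof}
Let $N=\dim G/B$ and $\NN=\mu(Y)$. By Lemma \ref{lem:approx}, $Y^0$ is a single
$G$-orbit. The hypothesis and $\ft\,e=V_1$ give $\fb\,e=\fb^\perp$. If
$x\in\fg$ and $xe\in\fb^\perp$, then $x$ is annihilated by $\fb\,e=\fb^\perp$,
so $x\in\fb$. This shows that $d\mu$ is injective along $Y^0$. By
Lemma \ref{lem:open} and properness, $\mu$ maps $Y^0$ isomorphically onto the
open subset $Ge$ of $\NN$. The complement is covered by the images of the
varieties $G\times^{P_\alpha}V^\alpha$, which have dimension $2N-2$. So $\NN$
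has codimension two in $\fg^*$ and is smooth in codimension one.

Put $d=4$ for $B_2$ and $d=6$ for $G_2$. In characteristic zero $\mu$ is
birational, and the ideal of $\NN$ is generated by a regular sequence of
degrees $2$ and $d$ \cite{Kostant}. In our situation $\mu$ is also birational.
So the degree of $\NN$ is the top self-intersection number of $\OO(1)$ on the
projectivization of $Y$. This number does not depend on the characteristic.
Hence $\deg\NN=2d$.

The ideal $\mathcal I$ of $\NN$ is the kernel of the pull back to the part of
$Y$ over the big cell, a map defined over $\Z$. Each graded piece of
$\mathcal I$ is therefore at least as large as in characteristic zero. So there
is a nonzero quadric $f_1\in\mathcal I$, and a form $f_2\in\mathcal I$ of
degree $d$ which is not divisible by $f_1$. The linear forms in $\mathcal I$
make up the ideal $\bigcap_g\Ad(g)\fb$ of $\fg$. This lies in $\ft$, so it is
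killed by every $d\alpha$ and is zero. As $\mathcal I$ is prime, $f_1$ is
irreducible.

Thus $f_1,f_2$ define a complete intersection of degree $2d$. It contains $\NN$
and has the same dimension and degree. Being unmixed, it equals $\NN$. By
Serre's criterion $\NN$ is normal. Since $\mu$ is proper and birational,
$k[Y]=k[\NN]$.
\end{proof}

\begin{Theorem}\label{thm:borel}
For a semisimple group $G$ the following are equivalent.
\begin{enumerate}
\item The prime $p$ is good for $G$.
\item The cotangent bundle $T^*(G/B)$ is Frobenius split.
\item The bundle $G\times^B\fu$ is Frobenius split.
\end{enumerate}
\end{Theorem}
\begin{proof}
That (1) implies (2) and (3) is (\cite{KLT}, Theorem 1 and Corollary 2).

Let $p$ be bad. Then the Dynkin diagram has a subdiagram which, together with
$p$, is in the list \eqref{eq:seven}. By Lemma \ref{lem:levi} we may assume
that $(G,p)$ itself is in the list. By Proposition \ref{prop:obstruction} and
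Lemma \ref{lem:seven}, $G\times^B\fu$ is not split. If $p$ is not special, this
bundle is $T^*(G/B)$.

It remains to treat $T^*(G/B)$ for $(B_2,2)$ and $(G_2,3)$. Suppose that some
function splits it. By Proposition \ref{prop:obstruction} and
Lemma \ref{lem:normal}, that function comes from a polynomial on $\fg^*$. This
contradicts Proposition \ref{prop:disc}.
\end{proof}

\begin{Corollary}
Let $p$ be bad for $G$, and let $Y$ be $T^*(G/B)$ or $G\times^B\fu$. Then $Y$
is not isomorphic to $G\times^BU$ as a variety, and $\operatorname{Spec}k[Y]$
is not Frobenius split.
\end{Corollary}
\begin{proof}
The variety $G\times^BU$ is split for all $p$ (\cite{KLT}, Theorem 1). By
Lemma \ref{lem:open} and Stein factorization, $Y^0$ is an open subset of
$\operatorname{Spec}k[Y]$. A function splitting $Y^0$ would extend to $Y$ and
split it.
\end{proof}

\begin{Corollary}\label{cor:nonsplit}
Suppose that a subset $J\subset S\setminus I$ is orthogonal to $I$, and that
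$p$ is bad for the root system generated by $J$. Then $T^*(G/P)$ is not
Frobenius split.
\end{Corollary}
\begin{proof}
Apply Lemma \ref{lem:levi} to the parabolic subgroup defined by $I\cup J$.
\end{proof}

\section{The parabolic case}

Until \S\ref{sec:parsplit} we assume that $p$ is good for $(R,I)$. Let $Z$ be
the centre of the Levi subgroup $L\supset T$ of $P$, and $\fz$ its Lie algebra.
It is a torus with character group $X(Z)=\Z R/\Z I$. Let $\Phi$ be the set of
weights of $Z$ on $\fu_P$. Let $\Gamma$ be the set of primitive elements of
$X(Z)$ that have a positive multiple in $\Phi$. The quotient of $X(Z)$ by the
span of any subset of $\Phi$ has no $p$-torsion. This has two consequences.
\begin{enumerate}
\item[(G1)] If $\gamma\in\Gamma$ and $j\gamma\in\Phi$, then $p\nmid j$.
\item[(G2)] Every subset of $\Gamma$ has the same rank in $\fz^*$ as in $X(Z)$.
\end{enumerate}

\subsection{Logarithms}
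Let $\OO$ be the local ring of $Z$ at the identity, $\fm$ its maximal ideal and
$s\in Z(\OO)$ the tautological point. The associated graded ring of $\OO$ is
$k[\fz]$. For $\gamma\in X(Z)$ put $t_\gamma=\gamma(s)-1$. Its class in
$\fm/\fm^2$ is $d\gamma$. The elements $t_\gamma$, $\gamma\in\Gamma$, are
pairwise nonassociate primes, and $t_{j\gamma}/t_\gamma$ is a unit if
$p\nmid j$. We write $\la\gamma,\eta\ra$ for $d\gamma(\eta)$. For
$\Gamma'\subset\Gamma$ put
\begin{align*}
D(\Gamma')&=\{\eta\in\fz\otimes k[\fz]\mid
\la\gamma,\eta\ra\in d\gamma\,k[\fz]\text{ for all }\gamma\in\Gamma'\},\\
\tilde D(\Gamma')&=\{\eta\in\fz\otimes\OO\mid
\la\gamma,\eta\ra\in t_\gamma\OO\text{ for all }\gamma\in\Gamma'\}.
\end{align*}
The first is the module of logarithmic derivations of the arrangement of
hyperplanes $\ker d\gamma$. A \emph{lift} of a homogeneous element of
$\fz\otimes k[\fz]$ of degree $m$ is an element of $\fz\otimes\fm^m$
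representing it.

The identity $\mathrm{id}\in\fz\otimes\fz^*$ belongs to $D(\Gamma')$. A
\emph{logarithm for $\Gamma'$} is a lift $h\in\tilde D(\Gamma')$ of
$\mathrm{id}$. For such $h$ and $\gamma\in\Gamma'$, the quotient
$\la\gamma,h\ra/t_\gamma$ is a unit.

\begin{Lemma}\label{lem:ranktwo}
Every subset $\Gamma'\subset\Gamma$ of rank two has a logarithm.
\end{Lemma}
\begin{proof}
Choose a basis $\chi_i$ of $X(Z)$ with $\Gamma'\subset\Z\chi_1+\Z\chi_2$, and
let $\epsilon_i\in\fz$ be the dual basis. Put $\fa=(t_{\chi_1},t_{\chi_2})$. By
(G2) and Nakayama's lemma,
\begin{equation}\label{eq:ideal}
\fa=(t_\gamma,t_{\gamma'})\quad\text{for distinct }\gamma,\gamma'\in\Gamma'.
\end{equation}
By (G2) the elements of $\Gamma'$ span distinct lines in $\mathbb F_p^2$. So
$n=|\Gamma'|\le p+1$.

Let $\ell(t)=\sum_{j=1}^{p-1}(-1)^{j-1}t^j/j$ and
$h_0=\sum_i\ell(t_{\chi_i})\epsilon_i$. Then $h_0$ lifts $\mathrm{id}$. For
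$\gamma\in\Gamma'$ the functional equation of the logarithm gives
$\la\gamma,h_0\ra\equiv\ell(t_\gamma)$ modulo $\fa^p$. Hence
$\la\gamma,h_0\ra\in\fa^p+t_\gamma\OO$.

For each $\gamma\in\Gamma'$ choose another element $\gamma'\in\Gamma'$ and a
vector $\epsilon\in\fz$ with $\la\gamma,\epsilon\ra=1$,
$\la\gamma',\epsilon\ra=0$. Put
$$
\eta_\gamma=\epsilon\prod_{\gamma''\in\Gamma'\setminus\{\gamma,\gamma'\}}
t_{\gamma''}\ \in\ \tilde D(\Gamma'\setminus\{\gamma\}).
$$
By \eqref{eq:ideal}, $\la\gamma,\eta_\gamma\ra$ generates $\fa^{n-2}$ modulo
$t_\gamma$. So there is $c_\gamma\in\fa^{p-n+2}$ with
$\la\gamma,h_0-c_\gamma\eta_\gamma\ra\in t_\gamma\OO$. As
$c_\gamma\eta_\gamma\in\fz\otimes\fm^p$, the element
$h_0-\sum_\gamma c_\gamma\eta_\gamma$ is a logarithm for $\Gamma'$.
\end{proof}

We now recall a notion from (\cite{OT}, 4.51 and 4.53). Let $\mathcal A$ be a
central arrangement over any field. For a hyperplane $H\in\mathcal A$ let
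$\mathcal A'$ be the deletion of $H$ and $\mathcal A''$ the restriction to $H$.
Suppose that $\mathcal A'$ and $\mathcal A''$ are free, and that the exponents
of $\mathcal A'$ are those of $\mathcal A''$ together with one more, $d$. The
addition theorem says that $\mathcal A$ is then free, with $d$ replaced by
$d+1$. Since the exponents add up to the number of hyperplanes,
$d=|\mathcal A'|-|\mathcal A''|$. An arrangement is \emph{inductively free} if
it is obtained from empty arrangements by such steps, with $\mathcal A'$ and
$\mathcal A''$ inductively free. This property depends only on the intersection
lattice. Barakat and Cuntz (\cite{BC}, Corollary 5.15) proved, with the help of
a computer, that every restriction of a real Weyl arrangement to an
intersection of its hyperplanes is inductively free.

\begin{Proposition}\label{prop:log}
The set $\Gamma$ has a logarithm.
\end{Proposition}
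\begin{proof}
The real arrangement defined by $\Gamma$ is such a restriction. By (G2), the
arrangement in $\fz$ is inductively free too. So $\Gamma$ can be built up one
element at a time by steps of the above kind. We prove along this chain that
every homogeneous element of $D(\Gamma')$ has a lift in $\tilde D(\Gamma')$.
This is clear for the empty set. Assume it for $\Gamma'$, and let $\gamma$ be
the next element.

Divide $\Gamma'$ into classes $\Sigma$ according to the plane spanned with
$\gamma$. These classes correspond to the hyperplanes of $\mathcal A''$, so
$d=\sum_\Sigma(|\Sigma|-1)$. By the addition theorem there is a homogeneous
element
$$
\theta\in D(\Gamma')\setminus D(\Gamma'\cup\{\gamma\})
$$
of degree $d$. Let $\bar\OO=\OO/t_\gamma\OO$, a regular local ring. By
\eqref{eq:ideal}, the elements $t_{\gamma'}$ with $\gamma'\in\Sigma$ are all
associate in $\bar\OO$ to one prime $\pi_\Sigma$ of order one. By (G2),
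different classes give nonassociate primes. We claim that
\begin{equation}\label{eq:terao}
\la\gamma,\eta\ra\text{ is divisible in $\bar\OO$ by }
\Pi=\prod_\Sigma\pi_\Sigma^{|\Sigma|-1}\quad\text{for all }\eta\in\tilde D(\Gamma').
\end{equation}
This is a version on the torus of Terao's divisibility result
(\cite{OT}, 4.41).

To prove it, fix $\Sigma$ and $\gamma'\in\Sigma$. Lemma \ref{lem:ranktwo} gives
a logarithm for $\Sigma\cup\{\gamma\}$. Subtract a multiple of it from $\eta$
to obtain $\eta'\in\tilde D(\Sigma)$ with $\la\gamma',\eta'\ra=0$. Then
$\la\gamma,\eta'\ra=\la\gamma,\eta\ra$ in $\bar\OO$. For
$\gamma''\in\Sigma\setminus\{\gamma'\}$ we have
$d\gamma''=a\,d\gamma+a'\,d\gamma'$ with $a\ne0$. So $t_{\gamma''}$ divides
$\la\gamma,\eta'\ra$ in $\OO$. The product of these $|\Sigma|-1$ primes then
divides it as well, and \eqref{eq:terao} follows.

Let $\tilde\theta\in\tilde D(\Gamma')$ lift $\theta$. In $\bar\OO$ the element
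$\la\gamma,\tilde\theta\ra$ has order exactly $d$. So it is a unit times $\Pi$.
Now take $\eta\in D(\Gamma'\cup\{\gamma\})$ homogeneous of degree $m$, and a
lift $\tilde\eta\in\tilde D(\Gamma')$. In $\bar\OO$ the element
$\la\gamma,\tilde\eta\ra$ has order greater than $m$. By \eqref{eq:terao} it
equals $c\la\gamma,\tilde\theta\ra$ for some $c\in\OO$ of order greater than
$m-d$. Then $\tilde\eta-c\tilde\theta$ is a lift of $\eta$ lying in
$\tilde D(\Gamma'\cup\{\gamma\})$.

At the end of the chain we apply this to $\eta=\mathrm{id}$.
\end{proof}

\subsection{A Springer isomorphism for $U_P$}

\begin{Theorem}\label{thm:springer}
If $p$ is good for $(R,I)$, there is a $P$-equivariant isomorphism of varieties
$U_P\to\fu_P$.
\end{Theorem}
\begin{proof}
Identify $U_P$ with an affine space by multiplying the root subgroups in some
order. Choose a cocharacter of $Z$ that is positive on $\Phi$. All maps below
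commute with it. We shall repeatedly use that a $\mathbb G_m$-equivariant map
between affine spaces with positive weights, over any ring, is an isomorphism
if its linear part is. Indeed, one can solve for the coordinates weight by
weight.

Let $h$ be a logarithm for $\Gamma$ and $\delta=\prod_{\gamma\in\Gamma}t_\gamma$.
The group $P$ acts on the $\OO$-schemes $U_Ps$ and $h+\fu_P$, by conjugation
and by the adjoint action. Consider
$$
a:U_P\to U_Ps,\quad u\mapsto usu^{-1},\qquad\quad
b:U_P\to h+\fu_P,\quad u\mapsto\Ad(u)h.
$$
On a root space of weight $\gamma\in\Phi$ their linear parts are $-t_\gamma$
and $-\la\gamma,h\ra$. By (G1) both maps are isomorphisms over
$\OO[1/\delta]$. Put
$$
\zeta=b\circ a^{-1}:U_Ps\to h+\fu_P.
$$
This map is $P$-equivariant, because $L$ fixes $s$ and $h$. Its linear part is
diagonal, with the units $\la\gamma,h\ra/t_\gamma$ as entries. Suppose we know
that $\zeta$ is defined over $\OO$. Then it is an isomorphism over $\OO$, and
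its reduction modulo $\fm$ is the isomorphism we want.

As $\OO$ is factorial, it is enough to show that $\zeta$ is defined over the
localization $\OO_{(t_\gamma)}$ for each $\gamma\in\Gamma$. Let
$U'\subset U_P$ be the subgroup whose roots restrict to multiples of $\gamma$.
Let $U''$ be the product of the remaining root subgroups of $U_P$. The map
$$
U''\times U's\to U_Ps,\qquad(c,x)\mapsto cxc^{-1}
$$
has invertible linear part over $\OO_{(t_\gamma)}$, so it is an isomorphism.
Since $\zeta(cxc^{-1})=\Ad(c)\zeta(x)$, we need only consider $\zeta$ on $U's$.

Choose a cocharacter $\epsilon$ of $Z$ with $\la\gamma,\epsilon\ra=1$, and use
the same letter for its derivative. Put $z=\gamma(s)$. For $u\in U'$ define
$$
a_z(u)=u\,\epsilon(z)\,u^{-1}\epsilon(z)^{-1},\qquad
b_0(u)=\Ad(u)\epsilon-\epsilon.
$$
The group $U'$ fixes $s\,\epsilon(z)^{-1}$ and $h-\la\gamma,h\ra\epsilon$.
Hence $a(u)=a_z(u)s$ and $b(u)=h+\la\gamma,h\ra b_0(u)$. For $v\in U'$ this
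gives
$$
\zeta(vs)=h+\frac{\la\gamma,h\ra}{t_\gamma}\,\zeta_0(v),\qquad
\zeta_0=(z-1)\,b_0\circ a_z^{-1}.
$$

The map $\zeta_0$ makes sense in the Chevalley group over $\Z$, with $z$ an
indeterminate. Let $\Lambda=\Z[z]_{(p,\,z-1)}$. If $j\gamma\in\Phi$, then
$(z^j-1)/(z-1)$ is a unit of $\Lambda$ by (G1). So the coefficients of
$\zeta_0$ lie in $\Lambda[1/(z-1)]$. Whether they have a pole at $z=1$ can be
tested over $\mathbb C$.

Put $z=\exp t$ with $t\ne0$ small. If $v=a_z(u)$, then
$v\,\epsilon(z)=\exp(t\,\Ad(u)\epsilon)$. So for $v$ near $1$,
$$
t\,b_0(a_z^{-1}(v))=\log\bigl(v\exp(t\epsilon)\bigr)-t\epsilon.
$$
The right side is holomorphic near $(v,t)=(1,0)$. Its Taylor coefficients in
$v$ are therefore holomorphic at $t=0$, and so is $(z-1)/t$. Thus the
coefficients of $\zeta_0$ have no pole at $z=1$, and they lie in $\Lambda$. The
homomorphism $\Lambda\to\OO$, $z\mapsto\gamma(s)$, now shows that $\zeta$ is
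regular on $U's$.
\end{proof}

\subsection{Frobenius splitting of $T^*(G/P)$}\label{sec:parsplit}
Every integer between $1$ and the coefficient of $\alpha\in S$ in the highest
root is the coefficient of $\alpha$ in some root. So if $p$ is good for
$(R,I)$, the simple roots outside $I$ have coefficients less than $p$ in the
highest root. For a maximal parabolic subgroup the converse holds too.

\begin{Theorem}\label{thm:parabolic}
If $p$ is good for $(R,I)$, then $G\times^P\fu_P$ is Frobenius split. If $p$ is
good for $(R^\vee,I^\vee)$, then $T^*(G/P)$ is Frobenius split.
\end{Theorem}
\begin{proof}
The variety $G\times^PU_P$ is Frobenius split in every characteristic
(\cite{KLT}, Theorem 4). So the first statement follows from
Theorem \ref{thm:springer}. By \S\ref{sec:data}, so does the second when $p$ is
not special.

Let $p$ be special and $P\ne G$. The simple coroots outside $I^\vee$ have
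coefficients less than $p$ in the highest coroot. This leaves three
possibilities for $G/P$: the variety of maximal isotropic subspaces in type
$B_n$, the projective space $\PP^{2n-1}$ in type $C_n$, and the
five-dimensional quadric in type $G_2$ with $p=3$. These are also flag
varieties of groups of type $D_{n+1}$, $A_{2n-1}$ and $B_3$ \cite{Demazure}.
For the larger group $p$ is not special, and the parabolic subgroup is maximal
with coefficient $1$. So the case already treated applies.
\end{proof}

\begin{Remark}\label{rem:bds}
The condition can be read off the extended Dynkin diagram. The prime $p$ fails
to be good for $(R,I)$ exactly when $I$ is $W$-conjugate into the subsystem
obtained by deleting a node with coefficient $p$.

Such a subsystem spans a sublattice of index $p$, which gives one direction.
Conversely, let $\Z R/\Z R'$ have $p$-torsion. Adding independent roots to $R'$
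preserves the torsion, so we may assume that $R'$ has full rank. There is then
a surjection $\Z R\to\Z/p$ that kills $R'$. It defines a point of order $p$
modulo the coweight lattice. This point is a vertex of an alcove, and the
vertex belonging to a node has order equal to the coefficient of that node.

For example, the subsystem is $A_4+A_4$ for $(E_8,5)$. For $p=3$ it is $2A_2$,
$3A_2$ and $A_2+A_5$ in types $F_4$, $E_6$ and $E_7$. Thus $T^*(G/P)$ is split
in these cases as soon as $L$ has a simple factor other than $A_n$ with
$n\le4$, $n\le2$, $n\le2$ and $n\le5$ respectively.
\end{Remark}

\section{Groups of rank two}

Let $X$ be a flag variety of dimension $n$. By Lemma \ref{lem:dual}, $T^*X$ is
split if there are vector fields $v_1,\dots,v_n$ on $X$ such that
$(v_1\wedge\dots\wedge v_n)^{p-1}$ is a splitting section. We find such fields
in two cases.

\begin{Lemma}\label{lem:quadric}
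The cotangent bundle of a smooth quadric of odd dimension $2m+1\ge3$ is
Frobenius split for every $p$.
\end{Lemma}
\begin{proof}
Write the quadric as $uv=q$, where $q=x_0^2+\sum_{i=1}^mx_{2i-1}x_{2i}$. Put
$\partial_i=\partial/\partial x_i$ and $q_i=\partial_iq$. Then
$q_1,\dots,q_{2m}$ is a permutation of $x_1,\dots,x_{2m}$. The $2m+1$ fields
$$
u\partial_1+q_1\partial_v,\qquad
q_{i+1}\partial_i-q_i\partial_{i+1}\quad(1\le i<2m),\qquad
v\partial_{2m}+q_{2m}\partial_u
$$
kill $q-uv$. Use the coordinates $x_0,\dots,x_{2m}$ on the chart $u=1$. The
first field becomes $\partial_1$. The last becomes
$q\partial_{2m}-q_{2m}\sum_ix_i\partial_i$, and it is the only one involving
$\partial_0$. The determinant of the fields is thus
$\pm x_0q_1\cdots q_{2m}=\pm x_0x_1\cdots x_{2m}$. Its $(p-1)$-st power is a
splitting section by \S\ref{sec:split}.
\end{proof}

\begin{Lemma}\label{lem:gtwo}
Let $G$ be of type $G_2$ and $I=\{\alpha\}$, where $\alpha$ is the short simple
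root. Then $T^*(G/P)$ is Frobenius split for every $p$.
\end{Lemma}
\begin{proof}
Let $H\cong\SL_3$ be generated by the long root subgroups, with Lie algebra
$\fh$. Put $B'=H\cap B$, and let $\fu'$ be the Lie algebra of its unipotent
radical. The orbit $X'=H/B'$ has codimension two in $X=G/P$. If $\beta$ is the
long simple root, the normal space at the base point has the weights
$-(\alpha+\beta)$ and $-(2\alpha+\beta)$. These form a basis of $X(T)$.

Choose local coordinates $y_1,y_2,y_3,z_1,z_2$ with $X'=\{z=0\}$, such that
$\partial_{z_1}$ spans an $H$-stable line subbundle of the normal bundle. Up to
terms of higher order in $z$, an element $v\in\fh$ acts by the field
$$
\sum_ia_i\partial_{y_i}+(b_1z_1+cz_2)\partial_{z_1}+b_2z_2\partial_{z_2}.
$$
The coefficients are functions of $y$, linear in $v$. At a point of $X'$ the
$a_i$ cut out the corresponding Borel subalgebra of $\fh$. On this subalgebra
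$b_1,b_2$ are, up to sign, the differentials of the two normal weights. Hence
$a_1,a_2,a_3,b_1,b_2$ is a local frame of
$$
E=(H\times^{B'}\fu')^\perp\subset X'\times\fh^*.
$$
For $v_1,\dots,v_5\in\fh$, the section $v_1\wedge\dots\wedge v_5$ of
$\det E^*=\omega_{X'}^{-1}$ is therefore $\det(a,b_1,b_2)\,dy^{-1}$, up to a
nonzero constant.

The bundle $H\times^{B'}\fu'$ is split by a polynomial on $\fh$. This is due to
Mehta and van der Kallen \cite{MvdK}, and it also follows from
(\cite{KLT}, Theorem 1) with the isomorphism $x\mapsto1+x$. By
Lemma \ref{lem:dual} we can choose the $v_i$ so that $y^{\underline{p-1}}$
occurs in $\det(a,b_1,b_2)^{p-1}$. The determinant of the $v_i$ as fields on
$X$ is
$$
z_1z_2\det(a,b_1,b_2)+z_2^2\det(a,c,b_2)+(\text{terms of order $\ge3$ in }z).
$$
In its $(p-1)$-st power the coefficient of $z^{\underline{p-1}}$ is
$\det(a,b_1,b_2)^{p-1}$. So that power is a splitting section of $X$.
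\end{proof}

\begin{Theorem}\label{thm:ranktwo}
Let $G$ be simple of rank two. Then $T^*(G/P)$ fails to be Frobenius split if
and only if $P=B$ and $p$ is bad for $G$.
\end{Theorem}
\begin{proof}
The case $P=B$ is Theorem \ref{thm:borel}. For $P$ maximal, $G/P$ is $\PP^2$,
$\PP^3$, a quadric of dimension three or five, or the variety of
Lemma \ref{lem:gtwo}. Projective spaces are covered by \cite{KLT}, since type
$A$ has no bad primes. The others are covered by Lemmas \ref{lem:quadric} and
\ref{lem:gtwo}.
\end{proof}

\begin{Remark}\label{rem:open}
For the variety of Lemma \ref{lem:gtwo}, the prime $2$ is good neither for
$(R,I)$ nor for $(R^\vee,I^\vee)$. So Theorem \ref{thm:parabolic} has no
converse in general, although it has one for $P=B$. Between that theorem and
Corollary \ref{cor:nonsplit} there remain cases that we cannot decide. For
$p\ge5$ and $G$ simple they occur only in type $E_8$ with $p=5$, when $I$ is
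nonempty and conjugate into $A_4+A_4$. For $p=2$ two small open cases are the
Lagrangian Grassmannian of $\mathrm{Sp}_6$ and the variety of isotropic planes
for $\mathrm{SO}_8$.
\end{Remark}

\end{document}
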